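\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,dsfont,fullpage}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\one}{\mathds{1}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\Alb}{\mathrm{Alb}}
\newcommand{\DM}{\mathrm{DM}}
\newcommand{\tw}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theoreme}{Th\'eor\`eme}

\title{Mixed and integral motives with representable Chow groups}
\author{Claude}
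\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vial proved that a rational Chow motive over an algebraically closed field has
representable Chow groups exactly when it is built from twisted motives of
curves. We extend this to Voevodsky's geometric motives, hence to open and
singular varieties, and to Chow motives with integer coefficients. In both
settings the test can be shared between the motive and its dual, leaving out one
degree. These results fall short of the central problem, which is to deduce
representability from the Hodge numbers.

\medskip
\begin{center}{\bf R\'esum\'e}\end{center}
\noindent{\bf Motifs mixtes et motifs entiers \`a groupes de Chow
repr\'esentables.} Nous \'etendons le crit\`ere de Vial, qui caract\'erise les
motifs engendr\'es par les courbes, aux motifs g\'eom\'etriques de Voevodsky et
aux motifs de Chow \`a coefficients entiers.
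\end{abstract}

\section*{Version fran\c{c}aise abr\'eg\'ee}

Le corps de base est alg\'ebriquement clos.

\begin{theoreme}[cf.\ theorems \ref{mixed} et \ref{integral}]
Un motif g\'eom\'etrique de Voevodsky \`a coefficients rationnels est dans la
sous-cat\'egorie \'epaisse engendr\'ee par les courbes et leurs tordues si et
seulement si l'homologie des groupes de Chow de son complexe des poids est
repr\'esentable. En caract\'eristique nulle, un motif de Chow entier est facteur
direct d'une somme de motifs de courbes tordus si et seulement si ses groupes de
Chow sont universellement repr\'esentables.
\end{theoreme}

Le cas pur et rationnel est d\^u \`a Vial \cite{Vial}, apr\`es Jannsen
\cite{Jannsen}, Esnault et Levine \cite{EL} et Kimura \cite{Kimura}. Bondarko et
Sosnilo \cite{BS} ont introduit l'homologie en question et ont montr\'e que son
annulation d\'etecte l'effectivit\'e. Totaro \cite{Totaro} a caract\'eris\'e les
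motifs de Tate entiers.

La preuve retire les courbes degr\'e par degr\'e au moyen des motifs
birationnels de Kahn et Sujatha. Elle n'utilise pas l'\'equivalence num\'erique.

\section{Introduction}

Let $k$ be an algebraically closed field. Chow groups have coefficients in a ring
$R$, where either $R=\Q$, or $R=\Z$ and $k$ has characteristic zero. Curves are
smooth and projective, and may be disconnected. We use the following categories.
\begin{itemize}
\item $\M$ is the category of Chow motives and $\M^\eff$ is the subcategory of
effective ones. The functor $X\mapsto\h(X)$ is covariant. We write $P\tw{j}$ for
the product of $P$ with the $j$th power of the Lefschetz motive, so that
$CH_j(P)=\Hom(\one\tw{j},P)$.
\item $\M^\circ$ is the category of birational motives, that is, the
pseudo-abelian hull of the quotient of $\M^\eff$ by the morphisms that factor
through $\M^\eff\tw{1}$. The image of $P$ is written $P^\circ$.
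\item $\cC\subset\M$ consists of the direct summands of finite sums of motives
$\h(C)\tw{j}$, with $C$ a curve and $j\in\Z$.
\item For $R=\Q$, $\DM$ is Voevodsky's category of geometric motives, and
$\cD\subset\DM$ is the thick triangulated subcategory generated by $\cC$.
\end{itemize}

Vial \cite{Vial} showed that, for $R=\Q$, a Chow motive lies in $\cC$ if and only
if its Chow groups are representable. Over $\C$, one would like to know that this
happens as soon as $h^{p,q}=0$ for $|p-q|>1$. That is a case of the generalized
Bloch conjecture. A proof for the motives of surfaces has been announced in
\cite{OpenAI}. We have not been able to prove the conjecture. The present note
widens the scope of Vial's criterion, and does not verify it for any new variety.

The induction through birational motives is Vial's idea. For a smooth projective
variety and $R=\Q$, he also showed that only half of the Chow groups need to be
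tested \cite{Vial2}. The groups that we use for mixed motives are those of
Bondarko and Sosnilo \cite{BS}, who proved that their vanishing detects
effectivity. The closest integral results are Totaro's characterization of Tate
motives \cite{Totaro} and Voisin's work on decompositions of the diagonal of
threefolds \cite{Voisin}.

We shall need two known theorems. In the second, $K^b$ denotes the bounded
homotopy category.

\begin{theorem}[Kahn--Sujatha {\cite[\S2]{KS}}]\label{KS}
Let $X$ be a connected smooth projective variety and let $P\in\M^\circ$.
Evaluation at the generic point is an isomorphism
$\Hom(\h^\circ(X),P)\simeq CH_0(P_{k(X)})$.
\end{theorem}

\begin{theorem}[Bondarko {\cite[\S\S3, 6]{B1}, \cite{B2}}]\label{weight}
Let $R=\Q$. There is an exact conservative functor $t:\DM\to K^b(\M)$ which is
the identity on Chow motives. If $t(M)$ is isomorphic to a complex in degrees
$\le b$, then there are $P\in\M$ and a morphism $P[-b]\to M$ whose cone is sent
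by $t$ to a complex in degrees $\le b-1$, up to isomorphism.
\end{theorem}

One calls $t(M)$ the \emph{weight complex} of $M$. Recall also that
$K^b(\mathcal B)$ is pseudo-abelian whenever the additive category $\mathcal B$
is \cite{BaS}.

\begin{lemma}\label{lift}
A motive $M\in\DM$ lies in $\cD$ if and only if $t(M)$ is isomorphic to an object
of $K^b(\cC)$.
\end{lemma}

\begin{proof}
The condition is necessary, because $K^b(\cC)$ is triangulated and
pseudo-abelian. Conversely, let $t(M)\simeq T$, where $T\in K^b(\cC)$ has top
degree $b$. Choose $P[-b]\to M$ as in theorem \ref{weight}. There is no non-zero
morphism from $T^b[-b]$ to a complex in degrees $\le b-1$. So the inclusion
$T^b[-b]\to T$ factors through $P[-b]$, and therefore comes from a morphism
$T^b[-b]\to M$. The weight complex of the cone is $T$ with its top term removed.
We conclude by induction on the number of terms, the last step being the
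conservativity of $t$.
\end{proof}

The next lemma is a finite domination argument of a standard kind.

\begin{lemma}\label{dom}
Let $\mathcal B\subset\M$ be a full additive subcategory closed under direct
summands, and let $T\in K^b(\M)$. Assume that $\id_T$ is homotopic to a chain map
$f$ whose components factor through objects of $\mathcal B$. Then $T$ is
isomorphic to an object of $K^b(\mathcal B)$.
\end{lemma}

\begin{proof}
Let $T$ lie in degrees $a,\dots,b$ and have differential $d$. On $T^i$, write
$f=\beta_i\alpha_i$ with $\alpha_i:T^i\to B^i$ and $B^i\in\mathcal B$. Put
$$\delta_i=\alpha_{i+1}\,d\,\beta_i,\qquad u_i=\alpha_i f^{\,i-a},\qquad
v_i=f^{\,b-i}\beta_i,$$
where the exponents of $f$ are powers. Since $f$ commutes with $d$, we have
$\delta_{i+1}\delta_i=0$, $\delta_iu_i=u_{i+1}d$ and $v_{i+1}\delta_i=dv_i$. Thus
$u:T\to B$ and $v:B\to T$ are chain maps. Their composite $f^{\,b-a+1}$ is
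homotopic to the identity, so $T$ is a direct summand of $B$.
\end{proof}

A point of a connected curve $C$ gives a decomposition
$\h(C)=\one\oplus\h_1(C)\oplus\one\tw{1}$. Let $\cA$ consist of the direct
summands of finite sums of motives $\one$ and $\h_1(C)$.

\begin{lemma}\label{orth}
Let $N\in\cA$ and let $P,Q\in\M^\eff$.
\begin{itemize}
\item[$i)$] We have $\Hom(P\tw{1},N)=0$. Also $CH_j(N_L)=0$ for all $j\neq0$ and
all fields $L\supset k$.
\item[$ii)$] We have $\Hom(P,N)=\Hom(P^\circ,N^\circ)$. In particular, $\cA$ is a
full subcategory of $\M^\circ$ closed under direct summands.
\item[$iii)$] Every morphism $Q^\vee\tw{1}\to P$ factors through the motive of a
curve.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Y$ be a connected smooth projective variety of dimension $d$, and let $C$ be
a connected curve. Then $\Hom(\h(Y)\tw{1},\one)=CH_{d+1}(Y)=0$. The group
$\Hom(\h(Y)\tw{1},\h(C))=CH_{d+1}(Y\times C)=R$ is accounted for by the summand
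$\one\tw{1}$ of $\h(C)$, and so is $CH_1(C_L)=R$. This proves $i)$, and $ii)$
follows.

For $iii)$, we may take $P=\h(X)$ and $Q=\h(Y)$. The morphisms in question then
form the group $CH_1(Y\times X)$. The class of a curve $(f,g):C\to Y\times X$ is
the composite
$$\h(Y)^\vee\tw{1}\xrightarrow{\ (f_*)^\vee\ }\h(C)^\vee\tw{1}=\h(C)
\xrightarrow{\ g_*\ }\h(X).\qedhere$$
\end{proof}

By $i)$ and the vanishing of $\Hom(\h_1(C),\one)$, the endomorphism ring of a sum
of motives $\one\tw{j}$ and $\h_1(C)\tw{j}$ is block triangular. Its idempotents
are therefore conjugate to block diagonal ones. Moreover,
$\Hom(\h_1(C),\h_1(C'))=\Hom(J(C),J(C'))\otimes R$. Hence the objects of $\cC$
are the finite sums
\begin{equation}\label{shape}
\bigoplus_j\big(\one^{\oplus n_j}\oplus\h_1(A_j)\big)\tw{j}.
\end{equation}
Here $A_j$ is an arbitrary abelian variety if $R=\Q$, and a direct factor of a
product of Jacobians if $R=\Z$.

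\section{Representability}

Fix an algebraically closed field $\Omega$ of infinite transcendence degree over
$k$. For $T\in K^b(\M)$ and a field $L\supset k$, put
$$H^i_j(T_L)=H^i\big(\cdots\to CH_j(T^i_L)\to CH_j(T^{i+1}_L)\to\cdots\big).$$
When $T=t(M)$, these are the \emph{Chow-weight homology} groups of $M$ \cite{BS}.

For example, let $X$ be the complement of a simple normal crossing divisor $D$ in
a smooth projective variety $\bar X$. Let $D^{(n)}$ be the disjoint union of the
$n$-fold intersections of components of $D$. The Chow-weight homology of the
motive with compact support $M^c(X)$ is the homology of
$$\cdots\to CH_j(D^{(2)})\to CH_j(D^{(1)})\to CH_j(\bar X),$$
and its last group is $CH_j(X)$.

\begin{definition}\label{def}
Let $R=\Q$. We call $H^i_j(T)$ \emph{representable} if there are a curve $C$ over
$\Omega$ and a morphism $\Gamma:\h(C)\tw{j}\to T^i_\Omega$ with the following
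properties: $\Gamma_*CH_0(C)$ consists of cocycles, and their classes together
with $H^i_j(T_k)$ generate $H^i_j(T_\Omega)$.

Let $R=\Z$ and $P\in\M$. We call $CH_j(P)$ \emph{universally representable} if
there are a curve $C$ over $k$ and a morphism $\h(C)\tw{j}\to P$ such that
$CH_0(C_L)\to CH_j(P_L)$ is surjective for every field $L\supset k$.
\end{definition}

The first notion depends only on the homotopy type of $T$. For a single motive it
is implied by the notion used in \cite{Vial}, since every cycle over $\Omega$ is
algebraically equivalent to a cycle defined over $k$.

The proof will use only a consequence of it. Call a cohomology class over
$\Omega$ \emph{small} if it is represented by a cocycle defined over a subfield
of transcendence degree at most one over $k$.

\begin{proposition}\label{repr}
Let $R=\Q$ and $U\in K^b(\M^\circ)$. Assume that all the cohomology groups of the
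complex $CH_0(U_\Omega)$ are generated by small classes. Then $U$ is isomorphic
to an object of $K^b(\cA)$.
\end{proposition}

\begin{proof}
Write $H^i(U)$ for these groups, and let $U$ lie in degrees $a,\dots,b$. We argue
by induction on $b-a$.

\emph{Step 1. There are $N\in\cA$ and a morphism $N\to U^b$ such that
$U^{b-1}\oplus N\to U^b$ is split surjective.} Choose a split surjection
$p:\h^\circ(X)\to U^b$. We treat the components of $X$ separately, so assume that
$X$ is connected and embed $k(X)$ in $\Omega$. Let $\eta\in CH_0(U^b_{k(X)})$ be
the image of the generic point.

By assumption, $\eta_\Omega$ is a coboundary plus a finite sum of cycles
$\gamma_n$. Each $\gamma_n$ is defined over the function field
$k(C_n)\subset\Omega$ of a connected curve. By theorem \ref{KS}, $\gamma_n$ is
the image of an $\Omega$-point of $C_n$ under a morphism
$\h^\circ(C_n)\to U^b$. Put $N=\bigoplus\h^\circ(C_n)$. Then $\eta_\Omega$ comes
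from $CH_0((U^{b-1}\oplus N)_\Omega)$.

This relation holds over a finitely generated extension of $k(X)$. Specialize it
to a finite extension, take the norm, and divide by the degree. We find that
$\eta$ comes from $CH_0((U^{b-1}\oplus N)_{k(X)})$. By theorem \ref{KS} again,
$p$ factors through $U^{b-1}\oplus N$, which proves the claim.

If $a=b$, then $U^b$ is a direct summand of $N$, and lemma \ref{orth} $ii)$ ends
the proof. Assume from now on that $a<b$.

\emph{Step 2. For every morphism $v:P\to N$ in $\M^\circ$, there are a curve $C$
and a morphism $w:\h^\circ(C)\to P$ such that $v$ and $vw$ have the same image in
$CH_0(N_\Omega)$.} We may assume that $P=\h^\circ(X)$ with $X$ connected. A
morphism $\h(X)\to\one$ acts on zero-cycles as a multiple of the degree. A
morphism from $\h(X)$ to the motive of a curve $C'$ is a divisor class on
$X\times C'$, so it acts on zero-cycles of degree zero through $\Alb_X$. It is
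therefore enough to choose a connected curve $C\to X$ such that $J(C)\to\Alb_X$
is surjective.

\emph{Step 3.} Let $V^{b-1}$ be the kernel of the split surjection of Step 1. The
cone of $N[-b]\to U$ is homotopy equivalent to the shorter complex
$$V=(U^a\to\cdots\to U^{b-2}\to V^{b-1}).$$
We have $H^i(V)=H^i(U)$ for $i<b-1$, and there is an exact sequence
$$0\to H^{b-1}(U)\to H^{b-1}(V)\to CH_0(N_\Omega).$$
The last map is induced by the projection $v:V^{b-1}\to N$. By Step 2, the group
$H^{b-1}(V)$ is generated by $H^{b-1}(U)$ and by the images of the
$\Omega$-points of a curve defined over $k$. These images are small. So $V$ lies
in $K^b(\cA)$ by induction, and hence so does $U$.
\end{proof}

\section{Main theorem}

The following lemma removes one layer of curves. It maps the complex \emph{to}
its birational part, as the Albanese map does. By lemma \ref{orth} $ii)$, lifts
in this direction are unique, so they commute with the differentials.

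\begin{lemma}\label{peel}
Let $T\in K^b(\M^\eff)$, and assume that $T^\circ\simeq N$ for some
$N\in K^b(\cA)$. Then there is a distinguished triangle
$$T'\tw{1}\to T\to N\to T'\tw{1}[1]$$
with $T'\in K^b(\M^\eff)$. It induces isomorphisms
$H^i_j(T'_L)\simeq H^i_{j+1}(T_L)$ for all $j\ge0$ and all $L$. If $T$ and $N$
are single motives in degree zero, then $T\simeq N\oplus T'\tw{1}$ for an
effective motive $T'$.
\end{lemma}

\begin{proof}
By lemma \ref{orth} $ii)$, a homotopy equivalence $T^\circ\to N$ lifts to a chain
map $T\to N$. Its fibre $F$ is a complex of effective motives, and $F^\circ$ is
contractible. Lifting a contraction, we see that $\id_F$ is homotopic to a chain
map whose components factor through $\M^\eff\tw{1}$. Lemma \ref{dom} gives
$F\simeq T'\tw{1}$. The assertion on cohomology follows from lemma
\ref{orth} $i)$.

For single motives, lift the inverse isomorphism to a morphism $N\to T$ as well.
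The composite $N\to T\to N$ is the identity, by lemma \ref{orth} $ii)$. The
complementary summand vanishes in $\M^\circ$. It is therefore a direct summand of
an object of $\M^\eff\tw{1}$, and so has the form $T'\tw{1}$.
\end{proof}

\begin{theorem}\label{mixed}
Let $R=\Q$, let $M\in\DM$ and put $T=t(M)$. The following are equivalent.
\begin{itemize}
\item[$i)$] $M$ lies in the thick subcategory $\cD$ generated by the twisted
motives of curves.
\item[$ii)$] $H^i_j(T)$ is representable for all $i$ and $j$.
\item[$iii)$] There is an integer $c$ such that, for all $i$, the group
$H^i_j(T)$ is representable for $j<c$, and $H^i_j(T^\vee)$ is representable for
$j<-c-1$.
\end{itemize}
\end{theorem}

\begin{proof}
$i)\Rightarrow ii)$. By lemma \ref{lift}, we may assume that the terms of $T$
have the form \eqref{shape}. Then $CH_j(T^i_\Omega)=\Q^n\oplus A(\Omega)_\Q$ for
some $n$ and some abelian variety $A$. On $A(\Omega)_\Q$, the differential is a
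rational multiple of a homomorphism of abelian varieties. Let $B$ be the reduced
identity component of its kernel. The cocycles are generated by $B(\Omega)_\Q$
and finitely many other elements. So they are the image of the zero-cycles of a
curve: take one component whose Jacobian maps onto $B$, and one copy of
$\mathbf P^1$ for each of the other elements.

$ii)\Rightarrow iii)$. Choose $c$ so large that $T^\vee\tw{c+1}$ has effective
terms. Then $H^i_j(T^\vee_\Omega)=0$ for $j<-c-1$.

$iii)\Rightarrow i)$. By lemmas \ref{lift} and \ref{dom}, it is enough to prove
that
\begin{equation}\label{goal}
\id_T\ \text{is homotopic to a chain map whose components factor through }\cC .
\end{equation}
This is an identity between finitely many correspondences, and it involves
finitely many curves. If it holds over an algebraically closed extension of $k$,
then it holds over $k$, by spreading out and specializing to a closed point.

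Only finitely many of the groups in $iii)$ are non-zero. So we may replace $k$ by
an algebraically closed subfield of $\Omega$, of finite transcendence degree over
$k$, over which all the pairs $(C,\Gamma)$ of definition \ref{def} are defined.
For $x\in C(\Omega)$, the cycle $\Gamma_*x$ is defined over $k(x)$. It is a
cocycle there, because base change is injective on rational Chow groups. Thus all
the groups in $iii)$ are now generated by small classes.

Choose $a\le c$ such that $T\tw{-a}$ has effective terms. Apply proposition
\ref{repr} and lemma \ref{peel} in turn, $c-a$ times, starting from $T\tw{-a}$.
This is allowed because the isomorphisms of lemma \ref{peel} commute with
extension of fields, and so preserve small classes. We obtain a morphism $E\to T$
whose cone lies in $K^b(\cC)$, where $E$ has terms in $\M^\eff\tw{c}$. In the
same way we obtain a morphism $S\to T^\vee$ whose cone lies in $K^b(\cC)$, where
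$S$ has terms in $\M^\eff\tw{-c-1}$.

Let $\M/\cC$ be the quotient of $\M$ by the morphisms that factor through $\cC$.
Since $\cC$ is stable under duality, we have
$$E\simeq T\simeq S^\vee\qquad\text{in }K^b(\M/\cC).$$
By lemma \ref{orth} $iii)$, twisted by $c$, every morphism from a term of
$S^\vee$ to a term of $E$ is zero in $\M/\cC$. So the isomorphism $S^\vee\to E$
is zero, and $T=0$ in $K^b(\M/\cC)$. Lifting a contraction to $\M$ gives
\eqref{goal}.
\end{proof}

\begin{theorem}\label{integral}
Let $R=\Z$ and let $P\in\M$. The following are equivalent.
\begin{itemize}
\item[$i)$] $P$ has the form \eqref{shape}, where each $A_j$ is a direct factor
of a product of Jacobians.
\item[$ii)$] $CH_j(P)$ is universally representable for all $j$.
\item[$iii)$] There is an integer $c$ such that $CH_j(P)$ is universally
representable for $j<c$, and $CH_j(P^\vee)$ is universally representable for
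$j<-c-1$.
\end{itemize}
\end{theorem}

\begin{proof}
Twisted motives of curves satisfy $ii)$, and this property passes to finite sums
and to direct summands. So $i)$ implies $ii)$. Taking $c$ large shows that $ii)$
implies $iii)$.

Now let $Q$ be a direct summand of some $\h(X)$, and assume that $CH_0(Q)$ is
universally representable by a curve $C$. Apply the definition to the function
fields of the components of $X$. By theorem \ref{KS}, the projection
$\h^\circ(X)\to Q^\circ$ factors through $\h^\circ(C)$. Hence $Q^\circ$ is a
direct summand of $\h^\circ(C)$, and so lies in $\cA$. Lemma \ref{peel} gives
$Q\simeq N\oplus Q'\tw{1}$, with $N\in\cA$ and $Q'$ effective.

Assume $iii)$, and repeat this argument for twists of $P$ and of $P^\vee$. We get
decompositions $P\simeq P_1\oplus E$ and $P^\vee\simeq P_2\oplus S$, with
$$P_1,P_2\in\cC,\qquad E\in\M^\eff\tw{c},\qquad S\in\M^\eff\tw{-c-1}.$$
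In $\M/\cC$ we have $S^\vee\simeq P\simeq E$, while $\Hom(S^\vee,E)=0$ by lemma
\ref{orth} $iii)$. So $\id_P$ factors through $\cC$, which means that $P\in\cC$.
\end{proof}

The fields that are not algebraically closed cannot be left out of theorem
\ref{integral}. An Enriques surface has finitely generated Chow groups over
$\Omega$, but its cohomology has torsion, so its motive is not of the form
\eqref{shape}. For finer integral phenomena, see \cite{Alexandrou,Ottem,Voisin2}.

Say that a variety $X$, possibly singular or non-proper, is \emph{representable}
if all the Chow-weight homology groups of $M^c(X)$ are.

\begin{corollary}
Let $Z\subset X$ be a closed subvariety. If two of $X$, $Z$ and $X-Z$ are
representable, then so is the third. If $k=\C$ and $X$ is representable, then the
Hodge numbers $h^{p,q}$ of the mixed Hodge structures $H^n_c(X,\Q)$ vanish for
$|p-q|>1$.
\end{corollary}

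\begin{proof}
The first assertion follows from theorem \ref{mixed} and the localization
triangle $M^c(Z)\to M^c(X)\to M^c(X-Z)$. For the second, the weight-graded pieces
of $H^n_c(X,\Q)$ are subquotients of the cohomology of the terms of the weight
complex \cite{GS,B1}. These terms can be chosen in $\cC$.
\end{proof}

We end with an integral counterpart of the theorem of Esnault and Levine
\cite{EL}.

\begin{corollary}
Let $X$ be a smooth complex projective variety of dimension $n$. Assume that the
integral groups $CH_j(X)$ are universally representable for
$j<\lfloor n/2\rfloor$. Then $H^*(X,\Z)$ is torsion-free, and the intermediate
Jacobians of $X$ are direct factors of products of Jacobians of curves. Moreover,
the cycle maps $CH^p(X)\to H^{2p}_{\mathcal D}(X,\Z(p))$ are bijective. In
particular, the integral Hodge conjecture holds for $X$, and its Griffiths groups
vanish.
\end{corollary}

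\begin{proof}
We have $CH_j(\h(X)^\vee)=CH_{j+n}(X)$. So condition $iii)$ of theorem
\ref{integral} holds with $c=\lfloor n/2\rfloor$, and $\h(X)\in\cC$. All the
assertions are true for curves, and they pass to twists, finite sums and direct
summands.
\end{proof}

\end{document}
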